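# Plane partitions, Wishart matrices and the current of the planar exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large deviations of the current through a circle for the symmetric simple exclusion process on $\mathbb Z^2$. The limiting cumulant generating function is an explicit integral against the Marchenko–Pastur law, and the hard edge of that law gives back the one-dimensional formula of Derrida and Gerschenfeld. The proof rests on an exact solution of the exclusion process on the half-line with jump rates proportional to position. Its current is described by the central slice of a trace-weighted plane partition, and in the symmetric case by a randomly thinned Wishart spectrum. A comparison theorem carries this solution to the plane.

## 1 Introduction

**Background.** In the symmetric simple exclusion process (SSEP), the contents of any two neighboring sites are exchanged at rate 1. Start it on $\mathbb Z$ from independent occupations, with density $\rho_1$ left of the origin and $\rho_2$ right of it. Derrida and Gerschenfeld [10] found that the integrated current $J_T$ through the origin satisfies

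$$\lim_{T\to\infty}\frac{\log \mathbb E e^{\theta J_T}}{\sqrt T}=\frac1\pi\int_{\mathbb R}\log(1+\omega e^{-k^2})\,dk,\qquad 1+\omega=\big(1+\rho_1(e^\theta-1)\big)\big(1+\rho_2(e^{-\theta}-1)\big).\tag{1}$$

Imamura, Mallick and Sasamoto [11] extended this through a Fredholm determinant valid at finite time. Mallick, Moriya and Sasamoto [16] rederived it by inverse scattering from macroscopic fluctuation theory [3].

These solutions are one-dimensional. In higher dimensions, the large deviation principle of Kipnis, Olla and Varadhan [13] leads to a variational problem. It has been solved for stationary currents between two reservoirs [1], and time-dependent currents have been studied through their low cumulants, see e.g. [2]. To our knowledge, no analogue of (1) has been established for a two-dimensional region.

**Main contribution.** We prove such a formula for discs in $\mathbb Z^2$; see Theorems 4 and 5.

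The idea comes from Betea and Occelli [4]. Using principally specialized Schur functions, they solve two last passage models whose rates are affine in the lattice coordinates, and match them with plane partitions and random matrices. Read as a particle system, the second of their models is a totally asymmetric exclusion process in which bond $x$ has rate $x$ (Remark 2).

We keep these rates and allow backward jumps. Site-dependent rates usually destroy the integrability of exclusion processes [14], but this choice does not (Theorems 1 and 3). It is also the choice that the plane requires: in the area coordinate $v=\pi r^2$, the radial Laplacian is $4\pi\,\partial_v v\,\partial_v$. Proposition 7 turns this observation into an equality of large deviation functions.

Several ingredients are borrowed. We use Schütz's duality [19], contour integrals as in [8, 21], and the difference operator method of [7]. The comparison uses real-rootedness [5], the replacement estimate of [13] and Yau's entropy method [22]. That linearly growing couplings shift the spectral parameter is familiar from corner transfer matrices [20], and a classical relative is the integrability of the radial Heisenberg magnet [17].

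## 2 Main results

### 2.1 Plane partitions and exclusion with linear rates

Fix integers $1\le M\le N$ and $q\in[0,1]$. Consider the sites $0,1,2,\dots$, and call the edge between $x-1$ and $x$ *bond $x$*. Subject to exclusion, a particle crosses bond $x$ to the right at rate $x$ and to the left at rate $qx$. Initially the occupied sites are $0,\dots,M-1$. The rates grow only linearly, so there is no explosion. Let $Q$ be the number of particles on the sites $\ge N$ at time $T>0$.

Next, for $0<a<1$, weight the plane partitions with an $M\times N$ base by $a^{\rm trace}$. Their central slice $\lambda$ follows a Schur measure [18]. In terms of $l_i=\lambda_i+M-i$, $1\le i\le M$, the principal specialization formula gives

$$\mathbb P(\lambda)=(1-a)^{MN}a^{|\lambda|}s_\lambda(1^M)s_\lambda(1^N)\ \propto\ \prod_{i<j}(l_i-l_j)^2\prod_i a^{l_i}\frac{(l_i+N-M)!}{l_i!}.\tag{2}$$

This is the ensemble of [4, Prop. 1] with the volume weight removed.

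**Theorem 1.** *Let $0<q<1$ and $a=e^{-(1-q)T}$. For all $\omega\in\mathbb C$,*

$$\mathbb E\prod_{k=0}^{Q-1}(1+\omega q^k)=\mathbb E\prod_{i=1}^M(1+\omega q^{l_i}).\tag{3}$$

**Remark 2.** Two comments place (3) among earlier results.

- At $q=0$, the particle from site $i-1$ makes its $j$-th jump at rate $i+j-1$. The first time at which $Q=M$ is therefore $-\log L_2^{\rm pow}$ in the notation of [4], with $\eta=\theta=1$ and $\alpha=0$. The top coefficient of (3) gives $\mathbb P(Q=M)=\big(\frac{1-a}{1-qa}\big)^{MN}$. As $q\to0$ this becomes the law of the smallest Jacobi eigenvalue found there.
- The right side of (3) is the functional that [6, 9] attach to the stochastic six-vertex model. Here it describes a continuous-time process in inhomogeneous space, with time entering through the trace parameter.

For symmetric dynamics the slice becomes a random matrix spectrum. Let $G$ be an $M\times N$ matrix of independent complex Gaussians with mean 0 and $\mathbb E|G_{ij}|^2=1$. Let $w_1,\dots,w_M$ be the eigenvalues of $GG^*$.

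**Theorem 3.** *For $q=1$ and all $z\in\mathbb C$,*

$$\mathbb E z^Q=\mathbb E\prod_{i=1}^M\big(1+(z-1)e^{-w_i/T}\big).\tag{4}$$

*That is, $Q$ is distributed as the number of eigenvalues left when each $w_i$ is kept independently with probability $e^{-w_i/T}$.*

### 2.2 The planar process and the Marchenko–Pastur law

We realize the SSEP by *stirring*. Each site carries a label, each edge rings at rate 1, and a ring swaps the two labels on the edge. Particles move with their labels.

Fix $t>0$ and $0<r_1\le r_2$. Let $X_L$ be the number of labels on $\mathbb Z^2$ that start in $\{|x|\le r_1L\}$ and lie outside $\{|x|\le r_2L\}$ at time $tL^2$. Define the Marchenko–Pastur measure of total mass $\pi r_1^2$,

$$\kappa(du)=\frac{\sqrt{(u_+-u)(u-u_-)}}{2u}\,\mathbf 1_{[u_-,u_+]}(u)\,du,\qquad u_\pm=(r_2\pm r_1)^2.$$

**Theorem 4.** *For every $z>0$,*

$$\lim_{L\to\infty}L^{-2}\log\mathbb E z^{X_L}=\Lambda(z):=\int\log\big(1+(z-1)e^{-u/4t}\big)\,\kappa(du).\tag{5}$$

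*Hence $X_L/L^2$ satisfies a large deviation principle at speed $L^2$, with rate function the Legendre transform of $\theta\mapsto\Lambda(e^\theta)$.*

*Moreover, $X_L$ is distributed as a sum of independent Bernoulli variables, as many as there are sites in the first disc. The counting measure of their parameters, divided by $L^2$, converges weakly to the image of $\kappa$ under $u\mapsto e^{-u/4t}$.*

Now start the SSEP from independent occupations, with density $\rho_1$ in the disc $\{|x|\le rL\}$ and $\rho_2$ outside. Let $J_L$ be the net number of particles that have left the disc by time $tL^2$.

**Theorem 5.** *For all $r,t>0$, $\rho_1,\rho_2\in[0,1]$ and $\theta\in\mathbb R$, with $\omega$ as in (1),*

$$\lim_{L\to\infty}L^{-2}\log\mathbb E e^{\theta J_L}=\int_0^{2r}\sqrt{4r^2-\ell^2}\;\log\big(1+\omega e^{-\ell^2/4t}\big)\,d\ell.\tag{6}$$

*The current $J_L/L^2$ satisfies a large deviation principle at speed $L^2$, with rate function the Legendre transform of (6) in $\theta$.*

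**Remark 6.** We record some consequences and the scope of the method.

- As $r\to\infty$, only the hard edge $u=0$ of $\kappa$ matters. Then (6) is asymptotic to $\sqrt t$ times the perimeter $2\pi r$ times the right side of (1).
- For $r_1=r_2=r$, the $n$-th factorial cumulant of $X_L$ is asymptotic to
$$(-1)^{n-1}(n-1)!\,\pi r^2L^2\,e^{-n\tau}\big(I_0(n\tau)+I_1(n\tau)\big),\qquad \tau=r^2/2t,$$
where $I_0,I_1$ are modified Bessel functions.
- At $\pi r_1^2$, where essentially all labels escape, the rate function in Theorem 4 equals $\pi r_1^2r_2^2/4t$.
- In dimension $d$ the radial Laplacian corresponds to bond rates $x^{2-2/d}$. These are affine only for $d=1,2$, so the method does not treat $d\ge3$.

The link between the two subsections is a comparison of two stirring processes, each run for unit time:

- **(P)** On $\mathbb Z^2$, every edge rings at rate $c_e=tL^2$. Site $x$ has *radius* $|x|/L$.
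- **(H)** On $\mathbb Z_{\ge0}$, bond $x$ rings at rate $c_e=4\pi tL^2x$. Site $x$ has *radius* $\sqrt{x/\pi}/L$.

A radial function on $\mathbb R^2$ is read on either graph by evaluating it at the radius of the site. Let $\sigma x$ be the final position of the label from $x$, and set

$$Z_L(\omega;\alpha,\beta)=\mathbb E\prod_x\big(1+\omega\,\alpha(x)\beta(\sigma x)\big).$$

**Proposition 7.** *Let $\alpha,\beta:\mathbb R^2\to[0,1]$ be smooth, radial and compactly supported, and let $\omega>-1$. Then $L^{-2}\log Z_L(\omega;\alpha,\beta)$ converges for both (P) and (H), and the two limits are equal.*

## 3 Proofs

### Proof of Theorem 1

We compare the coefficients of $\omega^n$, writing $e_n$ for the elementary symmetric polynomial.

*Step 1: duality.* Let $\eta_x$ be the occupation variables, $Q_x=\sum_{y\ge x}\eta_y$, and $d_x=\eta_xq^{Q_{x+1}}$. The $k$-th particle from the right has $d_x=q^{k-1}$. So, with $u(T,\mathbf x)=\mathbb E\prod_i d_{x_i}$,

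$$\mathbb E\,e_n(1,q,\dots,q^{Q-1})=\sum_{N\le x_1<\dots<x_n}u(T,\mathbf x).\tag{7}$$

A jump between $x$ and $x+1$ changes only $d_x$ and $d_{x+1}$. Checking the four states of this bond shows that its generator, divided by $x+1$, acts by

$$d_x\mapsto qd_{x+1}-d_x,\qquad d_{x+1}\mapsto d_x-qd_{x+1},\qquad d_xd_{x+1}\mapsto0.$$

Therefore $\partial_Tu=\mathcal K_nu$. Here $\mathcal K_n$ applies the operator

$$Kf(x)=(x+1)\big(qf(x+1)-f(x)\big)+x\big(f(x-1)-qf(x)\big)$$

in each variable and adds the results, omitting the terms of any bond with both ends in $\mathbf x$.

A maximal run of consecutive sites $x,\dots,y$ in $\mathbf x$ contributes $-(1-q)(y+1-x)$ to $\mathcal K_n1$. Thus $\mathcal K_n+(1-q)n$ generates a Markov chain. This chain does not explode, so a bounded solution is determined by its initial data.

*Step 2: solution.* Define

$$\langle F\rangle=q^{\binom n2}\oint\cdots\oint F(y)\prod_{i<j}\frac{y_i-y_j}{y_i-qy_j}\prod_{i=1}^n\Big(\frac{y_i-q}{y_i-1}\Big)^M\frac{dy_i}{2\pi\mathrm i\,(1-q)y_i}.$$

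All variables run counterclockwise over one circle around 1 of radius less than $(1-q)/2$. Put

$$\zeta_i=\frac{y_i-a}{y_i-qa},\qquad a=e^{-(1-q)T},$$

so that $|\zeta_i|<1$ on the circle. Time enters only by multiplying all the $y_i$ by the same factor. We claim that

$$u(T,\mathbf x)=\Big\langle\prod_i(1-\zeta_i)\zeta_i^{x_i}\Big\rangle.\tag{8}$$

The right side is bounded. Direct differentiation gives

$$\partial_T\log(1-\zeta)=q\zeta-1,\qquad \partial_T\log\zeta=(q\zeta-1)+(\zeta^{-1}-q).$$

Hence $f(x)=(1-\zeta)\zeta^x$ solves $\partial_Tf=Kf$. Next,

$$R_j:=1+q\zeta_j\zeta_{j+1}-(1+q)\zeta_{j+1}=\frac{(1-q)a\,(y_j-qy_{j+1})}{(y_j-qa)(y_{j+1}-qa)}.$$

Multiplying by $R_j$ cancels the denominator $y_j-qy_{j+1}$. By antisymmetry,

$$\langle R_jF\rangle=0\quad\text{whenever $F$ is symmetric in }y_j,y_{j+1}.\tag{9}$$

When $x_{j+1}=x_j+1$, the terms omitted from $\mathcal K_n$ add up to an expression of the form (9). So the right side of (8) solves $\partial_Tu=\mathcal K_nu$.

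At $T=0$, put $k_i=M-x_i$. The one-variable factor of the integrand is then

$$\frac{(y_i-q)^{k_i-1}}{(y_i-1)^{k_i}}\,\frac{dy_i}{2\pi\mathrm i\,y_i}.$$

If $k_n\le0$, the $y_n$ integral vanishes, as it should. Otherwise $k_1>\dots>k_n\ge1$, and we expand the $y_1$ contour. There is no residue at infinity.

The residue at $y_1=qy_j$ contains $(y_j-1)^{k_1-1}$, which removes the pole at $y_j=1$. Its new denominators $y_j-y_l$ cancel against the numerator. This residue therefore integrates to zero in $y_j$.

The pole at $y_1=0$ contributes the factor $q^{k_1-1}q^{-(n-1)}$. By induction, the right side of (8) equals $\prod_iq^{k_i-1}$, which is the initial value of $\prod_i d_{x_i}$. This proves (8).

*Step 3: summation.* Write $[l]=1+q+\dots+q^{l-1}$. We claim that summing the last $l$ factors in (8) over increasing positions $\ge N$ replaces them by $\prod\zeta_i^N/[l]!$. This holds for every $N\ge0$, and with the other factors replaced by any continuous function $F$ of the first $n-l$ variables.

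Renumber the last $l$ variables as $1,\dots,l$, and set

$$P=\zeta_1\cdots\zeta_l,\qquad S_j=(1-\zeta_j)\zeta_{j+1}\cdots\zeta_l.$$

By induction on $l$, the sum equals $\sum_{x\ge N}\langle FP^xS_1\rangle/[l-1]!$. We have

$$S_{j+1}-qS_j=R_j\,\zeta_{j+2}\cdots\zeta_l,\qquad \sum_jS_j=1-P.$$

So (9) gives $\langle FP^xS_1\rangle=\langle FP^x(1-P)\rangle/[l]$, and the sum over $x$ telescopes. Taking $l=n$ and using (7),

$$\mathbb E\,e_n(1,q,\dots,q^{Q-1})=\frac1{[n]!}\Big\langle\prod_i\zeta_i^N\Big\rangle.\tag{10}$$

*Step 4: the Schur measure.* In (10), replace $\big(\frac{y-q}{y-1}\big)^M$ by $\prod_{j=1}^M\frac{y-qz_j}{y-z_j}$, with distinct $z_j$ close to 1. The nonzero residues put the $y_i$ at distinct points $z_j$. Sum over their orderings using the identity [15, III.1]

$$\sum_{\varsigma\in\mathfrak S_n}\prod_{i>j}\frac{y_{\varsigma i}-qy_{\varsigma j}}{y_{\varsigma i}-y_{\varsigma j}}=[n]!.$$

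The deformed right side of (10) becomes

$$q^{\binom n2}\sum_{|I|=n}\ \prod_{i\in I,\,j\notin I}\frac{z_i-qz_j}{z_i-z_j}\prod_{i\in I}\Big(\frac{z_i-a}{z_i-qa}\Big)^N.\tag{11}$$

Put $v_i=1/z_i$, and let $\mathsf T_i$ be the substitution $v_i\mapsto qv_i$. By Cauchy's identity,

$$\Pi:=\prod_{i<j}(v_i-v_j)\prod_i(1-av_i)^{-N}=\sum_\lambda a^{|\lambda|}s_\lambda(1^N)\det\big(v_i^{l_j}\big).$$

The product form shows that (11) equals $\Pi^{-1}e_n(\mathsf T_1,\dots,\mathsf T_M)\Pi$. In the sum, this operator multiplies each determinant by $e_n(q^{l_1},\dots,q^{l_M})$. Letting all $z_j\to1$ identifies (10) with $\mathbb E\,e_n(q^{l_1},\dots,q^{l_M})$ under (2). ∎

### Proof of Theorem 3

Let $q\to1-$ in (3). The law of $Q$ is continuous in $q$, because the particles are dominated by a single non-explosive birth process for all $q$. So the left side tends to $\mathbb E(1+\omega)^Q$.

By (2) and convergence of Riemann sums, the variables $(1-q)Tl_i$ converge jointly in law. The limit has density proportional to

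$$\prod_{i<j}(w_i-w_j)^2\prod_iw_i^{N-M}e^{-w_i},$$

which is the eigenvalue density of $GG^*$. Thus the bounded variables $q^{l_i}$ converge jointly to $e^{-w_i/T}$. Take $\omega=z-1$. ∎

### Proof of Proposition 7

We treat both graphs together. Constants $C$ do not depend on $L$, nor on the parameter $\epsilon$ introduced in Step 4.

*Step 1: reduction to small $\omega$ and finite graphs.* Truncate the graph to a large square in (P), or to an initial interval in (H). For fixed $L$ only finitely many labels affect $Z_L$, so the truncated value converges to the true one.

On a finite graph, $Z_L=\mathbb E\prod_y(1+\omega\beta(y)\eta_y)$. Here $\eta$ is the SSEP at time 1, started from the product measure with density $\alpha$. By [5, Thm. 5.2], for an SSEP started from a product measure, the polynomial $\mathbb E\prod_yz_y^{\eta_y}$ has no zero with all $\operatorname{Im}z_y>0$. The same is true of its marginals.

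It follows that $Z_L$ has only real zeros in $\omega$. It is positive for $\omega>-1$, so

$$Z_L(\omega)=\prod_i(1+\omega p_i),\qquad p_i\in[0,1],\tag{12}$$

with as many factors as there are sites where $\alpha\neq0$. This form survives removal of the truncation, and it does not use smoothness.

The functions $L^{-2}\log Z_L$ are thus analytic and locally uniformly bounded on $\mathbb C\setminus(-\infty,-1]$. By Vitali's theorem it suffices to treat $\omega=\delta^2$ for all small $\delta>0$.

Fix such a $\delta$. From now on we use a truncation that contains all sites of radius at most $L$ and changes $Z_L$ by a factor of at most 2.

*Step 2: the macroscopic equations.* We seek radial functions $g_s,h_s$ on $\mathbb R^2$, $0\le s\le1$, such that

$$\partial_sg=t\Delta g-2tm|\nabla g|^2,\qquad -\partial_sh=t\Delta h-2tm|\nabla h|^2,\qquad m=\tanh(g+h),\tag{13}$$

with $g_0=\operatorname{artanh}(\delta\alpha)$ and $h_1=\operatorname{artanh}(\delta\beta)$.

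Let $\|f\|_k=\sup_xe^{|x|}\sum_{|j|\le k}|\partial^jf(x)|$. For $0<s\le1$ the heat semigroup satisfies

$$\|e^{st\Delta}f\|_8\le C\|f\|_8,\qquad \|e^{st\Delta}f\|_8\le Cs^{-1/2}\|f\|_7.$$

On a ball of radius $O(\delta)$, the nonlinear terms in (13) are Lipschitz from $\|\cdot\|_8$ to $\|\cdot\|_7$ with constant $O(\delta^2)$. Use Duhamel's formula forward in time for $g$ and backward for $h$. For small $\delta$ it defines a contraction of such a ball of radial pairs, in the norm $\sup_s(\|g_s\|_8+\|h_s\|_8)$. The fixed point is a classical solution of (13).

*Step 3: expansion of the generator.* Let $f$ be $g_s$ or $h_s$. For an edge $e=xy$ put $k_e=c_e(f(y)-f(x))^2$, and define

$$\mathcal Af(x)=\sum_yc_{xy}(f(y)-f(x)),\qquad \Gamma f(x)=\tfrac12\sum_yk_{xy}.$$

The following hold on both graphs, uniformly in $s$:

- $\sum_x\big(|\mathcal Af-t\Delta f|+\big|\Gamma f-t|\nabla f|^2\big|\big)=o(L^2)$;
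- $k_e\le Ce^{-\varrho}$ on an edge at radius $\varrho$, and $f,m$ change by $O(1/L)$ across any edge;
- $L^{-2}\sum_x$ converges to $\int_{\mathbb R^2}$ on Lipschitz, exponentially decaying radial functions.

For (P) these follow from Taylor's formula. For (H), write $f=F(v)$ with $v=\pi\varrho^2=x/L^2$. Then

$$\Delta f=4\pi(vF')',\qquad |\nabla f|^2=4\pi vF'^2,\qquad F'=\frac{f'(\varrho)}{2\pi\varrho}=\frac1{2\pi}\int_0^1f''(u\varrho)\,du.$$

Iterating the last identity shows that $F$ is $C^3$ up to $v=0$, with derivatives $O(e^{-\varrho})$. Taylor's formula applies again. Terms from the boundary of the truncation total $o(1)$, by exponential decay.

Attach independent uniform spins $\pm1$ to the labels. The spin configuration $\xi(s)$ is a stationary reversible chain; call its law $\mathbb P$ and its generator $\mathcal L$. Let $\mathsf E$ denote the uniform average over configurations. Put

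$$\psi_s=e^{\sum_xg_s(x)\xi_x},\qquad \phi_s=e^{\sum_xh_s(x)\xi_x},\qquad \bar\xi_x=\xi_x-m_s(x),\qquad V_f=\sum_{e=xy}k_e\bar\xi_x\bar\xi_y.$$

Averaging over the spins for fixed $\sigma$ gives

$$Z_L=\frac{\mathbb E\big[\psi_0(\xi(0))\,\phi_1(\xi(1))\big]}{\prod_x\cosh g_0(x)\cosh h_1(x)}.\tag{14}$$

A swap on $xy$ changes $\sum f\xi$ by $-(f(y)-f(x))(\xi_y-\xi_x)$. Expanding to second order,

$$e^{-\sum f\xi}\mathcal Le^{\sum f\xi}=\sum_x\xi_x\mathcal Af(x)+\sum_{e=xy}k_e(1-\xi_x\xi_y)+o(L^2).$$

Substitute

$$\xi_x\xi_y=\bar\xi_x\bar\xi_y+m(y)\xi_x+m(x)\xi_y-m(x)m(y).$$

Up to $o(L^2)$, the part linear in $\xi$ is $\sum_x\xi_x(t\Delta f-2tm|\nabla f|^2)$. By (13), uniformly in $s$ and $\xi$,

$$\frac{(\mathcal L+\partial_s)\phi}{\phi}=L^2c_h(s)-V_h+o(L^2),\qquad \frac{(\mathcal L-\partial_s)\psi}{\psi}=L^2c_g(s)-V_g+o(L^2),\tag{15}$$

where $c_f(s)=t\int_{\mathbb R^2}(1+m^2)|\nabla f|^2$.

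*Step 4: block averages.* Fix $0<\epsilon<1$, and define *blocks* as follows.

- In (P), cover the sites of radius at most $1/\epsilon$ by disjoint squares of side $b=\lfloor\epsilon L\rfloor$.
- In (H), cover the sites with $\epsilon\le x/L^2\le1/\epsilon$ by consecutive intervals of length $b=\lfloor\epsilon^2L^2\rfloor$, starting at $\lceil\epsilon L^2\rceil$.

In both cases the number of blocks is bounded in $L$, the function $m$ varies by $O(\epsilon)$ on a block, and $b^2\le C\epsilon^2c_e$ for every edge inside a block. Let $\bar\xi_B$ be the average of $\bar\xi$ over the block $B$, and set

$$V_f^\epsilon=\sum_B\Big(\sum_{e\subset B}k_e\Big)\bar\xi_B^{\,2},\qquad\text{so that}\qquad 0\le V_f^\epsilon\le C\sum_B|B|\,\bar\xi_B^{\,2}.\tag{16}$$

Below, $\gamma_\epsilon$ denotes quantities independent of $L$ that tend to 0 with $\epsilon$. Estimates involving them hold for $L$ large in terms of $\epsilon$.

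Let $\chi$ be a probability density with respect to $\mathsf E$, and let $\xi^{xy}$ be $\xi$ with the spins at $x,y$ swapped. Put

$$D_{xy}=\mathsf E\big(\sqrt{\chi(\xi^{xy})}-\sqrt{\chi(\xi)}\big)^2,\qquad \mathcal D(\chi)=\sum_ec_eD_e.$$

We claim that

$$\big|\mathsf E[\chi\,(V_f-V_f^\epsilon)]\big|\le C\epsilon L\sqrt{\mathcal D(\chi)}+\gamma_\epsilon L^2.\tag{17}$$

The edges not inside a block carry total weight $\sum k_e\le\gamma_\epsilon L^2$. Replacing $m$ by a constant on each block costs $O(\epsilon L^2)$.

By Cauchy–Schwarz, swapping $x$ and $x'$ moves $\chi$ by at most $2\sqrt{D_{xx'}}$ in $L^1$. So for distinct $x,y,x',y'\in B$, replacing $\bar\xi_x\bar\xi_y$ by $\bar\xi_{x'}\bar\xi_{y'}$ changes its mean by at most $C(\sqrt{D_{xx'}}+\sqrt{D_{yy'}})$.

Average over $x',y'\in B$; coincidences have proportion $O(1/|B|)$. Since $\sum k_e^2\le CL^2$, the left side of (17) is at most

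$$CL\Big(\sum_B\frac1{|B|}\sum_{x,x'\in B}D_{xx'}\Big)^{1/2}+\gamma_\epsilon L^2.$$

Join $x$ to $x'$ by changing one coordinate at a time. The long swap is a product of swaps along this path, each used at most twice. The triangle inequality in $L^2$ gives $D_{xx'}\le Cb\sum_{e\in\text{path}}D_e$. Each edge lies on at most $Cb|B|$ of these paths, so

$$\frac1{|B|}\sum_{x,x'\in B}D_{xx'}\le Cb^2\sum_{e\subset B}D_e\le C\epsilon^2\sum_{e\subset B}c_eD_e.$$

This proves (17).

*Step 5: change of measure and upper bound.* Let $\nu_s\propto\phi_s\psi_s$ be the product measure with means $m_s$. Define

$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\frac{\psi_0(\xi(0))\,\phi_1(\xi(1))}{\mathsf E[\psi_0\phi_0]}\exp\Big(-\int_0^1\frac{(\mathcal L+\partial_s)\phi}{\phi}\,ds\Big).$$

By the usual exponential martingale, $\tilde{\mathbb P}$ is the law of the chain with initial distribution $\nu_0$ and swap rates $c_e\phi_s(\xi^e)/\phi_s(\xi)$. By (15), $d\tilde{\mathbb P}/d\mathbb P\le e^{CL^2}$.

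Equations (14) and (15) give

$$\frac{\log Z_L}{L^2}=\int_{\mathbb R^2}\log\frac{\cosh(g_0+h_0)}{\cosh g_0\cosh h_1}+\int_0^1c_h(s)\,ds+\frac1{L^2}\log\tilde{\mathbb E}\,e^{-\int_0^1V_h\,ds}+o(1).\tag{18}$$

The first two terms do not depend on the graph. It remains to show that the third tends to zero.

For a time-dependent potential $W$, the Feynman–Kac bound for a stationary reversible chain [12, App. 1, Lemma 7.2] reads

$$\log\mathbb Ee^{\int_0^sW}\le\int_0^s\sup_\chi\big\{\mathsf E[\chi W_{s'}]-\tfrac12\mathcal D(\chi)\big\}\,ds'.$$

Let $U=\pm\int_0^s(V_f-V_f^\epsilon)\,ds'$. Then (17) gives $\log\mathbb Ee^{U/\epsilon}\le(C+\gamma_\epsilon/\epsilon)L^2$. By Jensen's inequality and the bound on the density,

$$\tilde{\mathbb E}\,U\le\log\tilde{\mathbb E}e^U\le\epsilon\log\tilde{\mathbb E}e^{U/\epsilon}\le\gamma_\epsilon L^2,\tag{19}$$

uniformly in $s$. Since $V_h^\epsilon\ge0$, it follows that $\log\tilde{\mathbb E}e^{-\int_0^1 V_h}\le\gamma_\epsilon L^2$.

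*Step 6: lower bound.* Let $\mu_s$ be the law of $\xi(s)$ under $\tilde{\mathbb P}$, and let $H(s)$ be its relative entropy with respect to $\nu_s$. Then $H(0)=0$.

Under $\nu_s$ the blocks are independent. Hoeffding's lemma shows that $\exp(|B|\bar\xi_B^{\,2}/4)$ has $\nu_s$-mean at most $\sqrt2$. The entropy inequality and (16) therefore give

$$\tilde{\mathbb E}\,V_h^\epsilon(s)\le CH(s)+o(L^2).\tag{20}$$

Let $\mathcal L_s$ be the generator of $\tilde{\mathbb P}$. Its adjoint with respect to counting measure is

$$\mathcal L_s^*\nu=\phi\,\mathcal L(\nu/\phi)-\nu\,\mathcal L\phi/\phi.$$

The inequality $\chi\mathcal L_s\log\chi\le\mathcal L_s\chi$, applied to $\chi=\mu_s/\nu_s$, gives $H'(s)\le\tilde{\mathbb E}\,\Theta_s$, where

$$\Theta_s=\frac{(\mathcal L_s^*-\partial_s)\nu_s}{\nu_s}=\frac{(\mathcal L-\partial_s)\psi}{\psi}-\frac{(\mathcal L+\partial_s)\phi}{\phi}+\partial_s\log\mathsf E[\phi_s\psi_s].$$

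By (15), $\Theta_s=V_h-V_g+o(L^2)$ plus a term independent of $\xi$. Each of $\Theta_s$, $V_h$ and $V_g$ has mean zero under $\nu_s$, so that term is also $o(L^2)$.

Now use (19), (20) and $V_g^\epsilon\ge0$ to get

$$H(s)\le C\int_0^sH(s')\,ds'+\gamma_\epsilon L^2.$$

Gronwall's lemma gives $H(s)\le\gamma_\epsilon L^2$. By Jensen's inequality, (19) and (20),

$$\log\tilde{\mathbb E}e^{-\int_0^1V_h}\ge-\tilde{\mathbb E}\int_0^1V_h\ge-\gamma_\epsilon L^2.$$

Letting $L\to\infty$ and then $\epsilon\to0$ shows that the third term of (18) vanishes. ∎

### Proof of Theorem 4

On either graph, let $A_i$ be the set of sites of radius at most $r_i$. Let $X$ count the labels from $A_1$ that end outside $A_2$. Then

$$\mathbb Ez^X=z^{|A_1|}Z_L(z^{-1}-1;\mathbf 1_{A_1},\mathbf 1_{A_2}),\qquad |A_1|/L^2\to\pi r_1^2.\tag{21}$$

Choose $\alpha,\beta$ as in Proposition 7, equal to the two indicators outside annuli of total area $\epsilon$. For every $\sigma$, this replacement affects at most $(\epsilon+o(1))L^2$ factors in $Z_L$. It changes the logarithm of each by at most $|\log z|$. By Proposition 7, the values of $L^{-2}\log\mathbb Ez^X$ for (P) and (H) therefore differ by $o(1)$.

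For (P) we have $X=X_L$. For (H), $X$ is the variable $Q$ of Theorem 3, with $M=|A_1|$, $N=|A_2|$ and $T=4\pi tL^2$. So in that case $\mathbb Ez^X=\mathbb Ee^{\Phi}$, where

$$\Phi=\sum_i\log\big(1+(z-1)e^{-w_i/T}\big).$$

Each summand is a $C/\sqrt T$-Lipschitz function of the singular value $\sqrt{w_i}$. The vector of singular values is 1-Lipschitz in $G$ for the Frobenius norm. Hence $\Phi$ has Lipschitz constant $C\sqrt{M/T}=O(1)$. Gaussian concentration gives $\log\mathbb Ee^\Phi=\mathbb E\Phi+O(1)$.

By the Marchenko–Pastur theorem, $L^{-2}\sum_i\delta_{w_i/(\pi L^2)}$ converges weakly in probability to $\kappa$. The summand is a bounded continuous function of $u=w_i/(\pi L^2)$, with $w_i/T=u/4t$. Hence $L^{-2}\mathbb E\Phi\to\Lambda(z)$, which proves (5).

The function $\Lambda(e^\theta)$ is finite and differentiable on $\mathbb R$, so the Gärtner–Ellis theorem gives the large deviation principle.

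Finally, (12) and (21) show that $X_L$ is distributed as a sum of $|A_1|$ independent Bernoulli variables, with parameters $\tilde p_i=1-p_i$. By Vitali's theorem, (5) holds uniformly in a complex neighborhood of $z=1$. Comparing Taylor coefficients gives

$$L^{-2}\sum_i\tilde p_i^{\,n}\to\int e^{-nu/4t}\,\kappa(du)\qquad(n\ge1).$$

The case $n=0$ is in (21). Moments determine measures on $[0,1]$, so the last assertion follows. ∎

### Proof of Theorem 5

Take $r_1=r_2=r$ and condition on the stirring. It is a bijection of $\mathbb Z^2$, so $X_L$ labels have left the disc and $X_L$ labels have entered it. These labels carry particles independently, the former with probability $\rho_1$ and the latter with probability $\rho_2$. Thus

$$\mathbb Ee^{\theta J_L}=\mathbb E(1+\omega)^{X_L},\qquad 1+\omega>0.$$

Apply (5). The substitution $u=\ell^2$ turns $\kappa(du)$ into $\sqrt{4r^2-\ell^2}\,d\ell$ on $[0,2r]$, which gives (6). The limit is finite and differentiable in $\theta$, so the Gärtner–Ellis theorem applies. ∎

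## References

1. E. Akkermans, T. Bodineau, B. Derrida and O. Shpielberg. Universal current fluctuations in the symmetric exclusion process and other diffusive systems. *EPL* 103 (2013).
2. T. Berlioz, D. Venturelli, A. Grabsch and O. Bénichou. Current fluctuations in the symmetric exclusion process beyond the one-dimensional geometry. *J. Stat. Mech.* (2024).
3. L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim. Macroscopic fluctuation theory. *Rev. Mod. Phys.* 87 (2015).
4. D. Betea and A. Occelli. Muttalib–Borodin plane partitions and the hard edge of random matrix ensembles. arXiv:2011.07890.
5. J. Borcea, P. Brändén and T. M. Liggett. Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* 22 (2009).
6. A. Borodin. Stochastic higher spin six vertex model and Macdonald measures. *J. Math. Phys.* 59 (2018).
7. A. Borodin and I. Corwin. Macdonald processes. *Probab. Theory Related Fields* 158 (2014).
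8. A. Borodin, I. Corwin and T. Sasamoto. From duality to determinants for $q$-TASEP and ASEP. *Ann. Probab.* 42 (2014).
9. A. Borodin and G. Olshanski. The ASEP and determinantal point processes. *Comm. Math. Phys.* 353 (2017).
10. B. Derrida and A. Gerschenfeld. Current fluctuations of the one dimensional symmetric simple exclusion process with step initial condition. *J. Stat. Phys.* 136 (2009).
11. T. Imamura, K. Mallick and T. Sasamoto. Distribution of a tagged particle position in the one-dimensional symmetric simple exclusion process with two-sided Bernoulli initial condition. *Comm. Math. Phys.* 384 (2021).
12. C. Kipnis and C. Landim. *Scaling Limits of Interacting Particle Systems.* Springer, 1999.
13. C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* 42 (1989).
14. A. Knizel, L. Petrov and A. Saenz. Generalizations of TASEP in discrete and continuous inhomogeneous space. arXiv:1808.09855.
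15. I. G. Macdonald. *Symmetric Functions and Hall Polynomials.* 2nd ed., Oxford, 1995.
16. K. Mallick, H. Moriya and T. Sasamoto. Exact solution of the macroscopic fluctuation theory for the symmetric exclusion process. *Phys. Rev. Lett.* 129 (2022).
17. A. V. Mikhailov and A. I. Yaremchuk. Axially symmetric solutions of the two-dimensional Heisenberg model. *JETP Lett.* 36 (1982).
18. A. Okounkov and N. Reshetikhin. Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram. *J. Amer. Math. Soc.* 16 (2003).
19. G. M. Schütz. Duality relations for asymmetric exclusion processes. *J. Stat. Phys.* 86 (1997).
20. H. B. Thacker. Corner transfer matrices and Lorentz invariance on a lattice. *Physica D* 18 (1986).
21. C. A. Tracy and H. Widom. Integral formulas for the asymmetric simple exclusion process. *Comm. Math. Phys.* 279 (2008).
22. H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg–Landau models. *Lett. Math. Phys.* 22 (1991).
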